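\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathbb{U}}

\begin{document}

\title[Normal weighted composition operators]{Normal weighted composition operators on $H^2(\U)$ via triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an analytic selfmap of the open unit disc $\U$ fixing a point of $\U$. Bourdon and Narayan determined when the weighted composition operator $W_{\psi,\phi}f=\psi\, f\circ\phi$ is normal on the Hardy space $H^2(\U)$. We give a short, self-contained proof of their theorem. Relative to an orthonormal basis attached to the fixed point, $W_{\psi,\phi}$ is lower triangular. If it is normal it is therefore diagonal, and its first two columns give the formulas for $\psi$ and $\phi$. The converse and the spectrum come from the same matrix, and a variant of the argument identifies the unitary weighted composition operators.
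\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the open unit disc, and let $H^2(\U)$ be the Hilbert space of analytic functions on $\U$ having square-summable Taylor coefficients at $0$. An analytic map $\phi:\U\to\U$ and an analytic function $\psi$ on $\U$ determine the weighted composition operator $W_{\psi,\phi}f=\psi\cdot(f\circ\phi)$. We always assume that this operator is bounded on $H^2(\U)$. By Littlewood's theorem \cite{Lit}, the assumption holds whenever $\psi$ is bounded, as are the weights produced by the theorems below. When $\psi\equiv1$ we write $C_\phi$ for $W_{\psi,\phi}$.

Bourdon and Narayan \cite[Theorem 10]{BN} found all normal operators $W_{\psi,\phi}$ for which $\phi$ has a fixed point $p\in\U$. Their proof first constructs unitary weighted composition operators, using Cowen's adjoint formula \cite{Cow}. It then moves $p$ to the origin by conjugating with one of these, and quotes the classification of normal operators $C_\phi$. A second conjugation computation gives the converse. Le \cite[Theorem 4.3]{Le} extended the theorem to the ball. He obtains the unitary operators from a kernel identity rather than from Cowen's formula, and again reduces to a fixed point at the origin. Cowen, Jung, and Ko \cite{CJK} showed that cohyponormality already leads to the same conclusion. (Our comparison of methods is with \cite{BN} and \cite{Le}; we have not examined the proof in \cite{CJK}.)

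In this paper, we prove the theorem in one step, at the point $p$ itself. We do not compute an adjoint or a product of operators, we need no result about unitary weighted composition operators, and the unweighted classification is a special case rather than an input. A single inner-product evaluation supplies an orthonormal basis and shows that $W_{\psi,\phi}$ is triangular relative to it. What remains is the fact that a triangular normal matrix is diagonal.

The ingredients are not new. The basis is the classical Takenaka--Malmquist system for one repeated point, and Guyker \cite{Guy} used it to triangularize $C_\phi$. It is also the image of the monomials under the conjugating operator of \cite{BN} and \cite{Le}, although we never use this. Triangularity of $W_{\psi,\phi}^*$ on the kernels for derivatives at $p$ appears in the work of Gunatillake \cite{GG} and of Garcia and Hammond \cite{GH}. For $C_\phi$, the idea of testing normality on just the two functions $1$ and $z$ is in \cite[Exercise 8.1.2]{CMB}. Our contribution is to notice that these ideas, combined, give the whole weighted theorem directly.

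Section~\ref{PSect} contains the two elementary lemmas we need. The main theorem is proved in Section~\ref{NSect}, which ends with a description of the spectrum. In Section~\ref{USect}, the same lemmas yield the characterization of unitary operators \cite[Theorem 6]{BN}. In the last section, we point out that both arguments work under one-sided hypotheses.

\section{Preliminaries}\label{PSect}

\subsection{An orthonormal basis attached to a point of $\U$}
Recall that $\|f\|^2$ is the increasing limit, as $r\to1^-$, of the mean of $|f|^2$ over the circle $|z|=r$, and that it is also the mean of $|f|^2$ over $\partial\U$. For $p\in\U$, set
$$
K_p(z)=\frac{1}{1-\bar pz},\qquad k_p=\frac{K_p}{\|K_p\|},\qquad \alpha_p(z)=\frac{p-z}{1-\bar pz}.
$$
Then $\langle f,K_p\rangle=f(p)$ for all $f\in H^2(\U)$, and so $k_p(p)=\|K_p\|$. The map $\alpha_p$ is an automorphism of $\U$ that is its own inverse and has a simple zero at $p$. Since $|\alpha_p|=1$ on $\partial\U$, multiplication by $\alpha_p$ preserves inner products.

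\begin{lemma}\label{BL}
Let $p\in\U$. The functions $e_n=\alpha_p^nk_p$, $n=0,1,2,\ldots$, form an orthonormal basis of $H^2(\U)$. If $f\in H^2(\U)$ vanishes to order at least $n$ at $p$, then $f$ is orthogonal to $e_m$ for every $m<n$.
\end{lemma}

\begin{proof}
Write such an $f$ as $\alpha_p^ng$ with $g$ analytic on $\U$. Then $g\in H^2(\U)$, because $1/\alpha_p$ is bounded near $\partial\U$. For $m\le n$,
$$
\langle f,e_m\rangle=\langle\alpha_p^{n-m}g,k_p\rangle=
\begin{cases}0&\text{if } m<n,\\ g(p)/\|K_p\|&\text{if } m=n.\end{cases}
$$
This proves the last assertion, and taking $g=k_p$ shows that $(e_n)$ is orthonormal. If $f\not\equiv0$ and $n$ is its exact order of vanishing at $p$, then $g(p)\ne0$, so $\langle f,e_n\rangle\neq0$. Hence $(e_n)$ is complete.
\end{proof}

\subsection{Triangular matrices}
The next lemma is the familiar reason why a triangular normal matrix is diagonal. Rows and columns are indexed by $0,1,2,\ldots$ and measured in the $\ell^2$ norm.

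\begin{lemma}\label{TL}
Suppose that $(a_{mn})$ is lower triangular and that, for each $n$, the norm of column $n$ is at most the norm of row $n$. Then $(a_{mn})$ is diagonal.
\end{lemma}

\begin{proof}
Otherwise, let column $n$ be the first having a nonzero entry off the diagonal. In row $n$, the entries to the left of $a_{nn}$ vanish by the choice of $n$, and those to the right vanish by triangularity. Thus row $n$ has norm $|a_{nn}|$, while column $n$ has larger norm, a contradiction.
\end{proof}

\section{Normality when $\phi$ has a fixed point in $\U$}\label{NSect}

If $\psi\equiv0$, then $W_{\psi,\phi}=0$ is normal whatever $\phi$ may be. This case, tacitly excluded in \cite[Theorem 10]{BN}, must therefore be set aside.

\begin{theorem}[Bourdon--Narayan]\label{MT}
Let $\phi(p)=p$, where $p\in\U$, and let $\psi\not\equiv0$. Then $W_{\psi,\phi}$ is normal on $H^2(\U)$ if and only if there are constants $\gamma$ and $\delta$, with $|\delta|\le1$, such that
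\begin{equation}\label{NF}
\psi=\gamma\,\frac{K_p}{K_p\circ\phi}\qquad\text{and}\qquad\phi=\alpha_p\circ(\delta\alpha_p).
\end{equation}
In this case $\gamma=\psi(p)$ and $\delta=\phi'(p)$.
\end{theorem}

\begin{proof}
Put $W=W_{\psi,\phi}$ and $e_n=\alpha_p^nk_p$. By the definition of $W$,
\begin{equation}\label{KEY}
We_n=(\alpha_p\circ\phi)^n\,We_0,\qquad\text{where}\quad We_0=\psi\cdot(k_p\circ\phi).
\end{equation}
Since $\alpha_p$ is its own inverse, the two conditions in (\ref{NF}) say exactly that
\begin{equation}\label{EF}
We_0=\gamma e_0\qquad\text{and}\qquad\alpha_p\circ\phi=\delta\alpha_p.
\end{equation}

If (\ref{EF}) holds, then (\ref{KEY}) gives $We_n=\gamma\delta^ne_n$ for all $n\ge0$. Thus $W$ is diagonal relative to an orthonormal basis, and so is normal.

Conversely, suppose that $W$ is normal. Because $\alpha_p\circ\phi$ vanishes at $p$, equation (\ref{KEY}) shows that $We_n$ vanishes there to order at least $n$. By Lemma~\ref{BL}, the matrix $a_{mn}=\langle We_n,e_m\rangle$ is lower triangular. Its $n$-th column and $n$-th row have norms $\|We_n\|$ and $\|W^*e_n\|$, which are equal, so by Lemma~\ref{TL} it is diagonal. In particular,
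$$
We_0=\gamma e_0\qquad\text{and}\qquad We_1=\lambda e_1
$$
for some constants $\gamma$ and $\lambda$, and $\gamma\ne0$ since $\psi\not\equiv0$. Dividing the second equation by the first gives $\alpha_p\circ\phi=(\lambda/\gamma)\alpha_p$, which is (\ref{EF}) with $\delta=\lambda/\gamma$. As $|\alpha_p\circ\phi|<1$ on $\U$ and $\alpha_p(\U)=\U$, we have $|\delta|\le1$.

Finally, evaluating the first equation of (\ref{EF}) at $p$ gives $\gamma=\psi(p)$, and differentiating the second at $p$ gives $\delta=\phi'(p)$.
\end{proof}

The proof exhibits a basis of eigenvectors, so we also recover \cite[Proposition 11]{BN}.

\begin{corollary}\label{SC}
If $W_{\psi,\phi}$ is normal and $\phi$ fixes $p\in\U$, then its spectrum is the closure of $\{\psi(p)\phi'(p)^n:n=0,1,2,\ldots\}$, where $0^0=1$.
\end{corollary}

\begin{proof}
This is clear if $\psi\equiv0$. Otherwise, $W_{\psi,\phi}$ is diagonal relative to $(e_n)$, and these numbers are its diagonal entries.
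\end{proof}

\section{The unitary operators}\label{USect}

Although it is no longer needed for Theorem~\ref{MT}, the other characterization in \cite{BN} follows from the same two lemmas. Now $\phi$ need not have a fixed point, so we use one basis for the domain and another for the range.

\begin{theorem}[Bourdon--Narayan]\label{UT}
The operator $W_{\psi,\phi}$ is unitary on $H^2(\U)$ if and only if $\phi$ is an automorphism of $\U$ and $\psi=ck_\beta$, where $\beta=\phi^{-1}(0)$ and $|c|=1$.
\end{theorem}

\begin{proof}
Put $W=W_{\psi,\phi}$. If $\phi$ and $\psi$ are as described, then $\phi=\eta\alpha_\beta$ with $|\eta|=1$, and $Wz^n=c\eta^n\alpha_\beta^nk_\beta$. By Lemma~\ref{BL}, $W$ carries one orthonormal basis onto another, and so is unitary.

Conversely, suppose that $W$ is unitary. Let $q=\phi(0)$ and $u_n=\alpha_q^nk_q$. The function $Wu_n=(\alpha_q\circ\phi)^nWu_0$ vanishes to order at least $n$ at $0$, so the matrix $\langle Wu_n,z^m\rangle$ is lower triangular. All its rows and columns have norm $1$, and Lemma~\ref{TL} gives $Wu_n=\lambda_nz^n$ with $|\lambda_n|=1$. Dividing $Wu_1$ by $Wu_0$, we find that $\alpha_q\circ\phi=(\lambda_1/\lambda_0)z$. Hence $\phi$ is an automorphism.

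Let $\beta=\phi^{-1}(0)$. The functions $Wz^n=\psi\phi^n$ form an orthonormal basis, and those with $n\ge1$ vanish at $\beta$, so they are orthogonal to the unit vector $k_\beta$. Thus $k_\beta$ is a unimodular multiple of the remaining basis vector $\psi$.
\end{proof}

\section{One-sided hypotheses}

Lemma~\ref{TL} asks only for an inequality between columns and rows. Consequently, two known refinements need no further work; compare \cite{CJK} for (a), and see \cite[Corollary 3.6]{Le} for (b).

\begin{proposition}
Let $W=W_{\psi,\phi}$.
\begin{itemize}
\item[(a)] If $\phi$ fixes a point of $\U$ and $W^*W\le WW^*$, then $W$ is normal.
\item[(b)] If $WW^*=I$, then $W$ is unitary.
\end{itemize}
\end{proposition}

\begin{proof}
In (a), we have $\|We_n\|\le\|W^*e_n\|$, so Lemma~\ref{TL} still makes the triangular matrix in the proof of Theorem~\ref{MT} diagonal. In (b), we have $\|W\|=1$, so the triangular matrix in the proof of Theorem~\ref{UT} has rows of norm $1$ and columns of norm at most $1$. It is therefore diagonal with unimodular diagonal entries, and $W$ is unitary.
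\end{proof}

The fixed point in Theorem~\ref{MT} is what allows one basis to serve for both domain and range. We make no claim about normal, nonunitary operators $W_{\psi,\phi}$ whose inducing map has no fixed point in $\U$; for partial results on these, see \cite[Section 5]{BN}.

\end{document}
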